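\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\Ein}{\mathrm{Ein}\,}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\hV}{\hat V}
\newcommand{\ep}{\epsilon}
\begin{document}

\begin{titlepage}
\begin{center}
{\LARGE Transverse correlations and the condensate at the high-field
transition induced by columnar disorder}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{20mm}

\noindent
{\bf Abstract:}
A known model of the high-field superconducting transition with columnar
defects has exactly solvable thermodynamics, but its spatial correlations
have been obtained only by assuming that the lowest states are extended. We
determine them without this assumption, for any number $f>1$ of defects per
flux quantum. The full distribution of the local pairing susceptibility is
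found in closed form. The spectral weight at the band edge is carried by
isolated coherent states, the transverse exponent is $\nu_\perp=0$ rather
than $\nu_\parallel$, and no state at the edge is extended. When the local
quartic term is kept, the mean-field order parameter has the field-dependent
exponent $\beta=f/2$.
\end{titlepage}

Tracks left by heavy ions are among the most effective pinning centers in
high-temperature superconductors \cite{civale}. They also raise the question
of what order can be produced by disorder that is constant along the field
\cite{nv}. At high fields the order parameter is confined to the lowest
Landau level (LLL), whose degeneracy suppresses the transition in a clean
sample. Te\v sanovi\'c and Herbut \cite{th,herbut} observed that columns lift
this degeneracy, and built a model in which Cooper pairs then Bose condense.
From the exact density of states \cite{wegner,bgi} they found a transition
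whenever the number $f$ of defects per flux quantum exceeds $3/2$, with
exponents that vary with $f$. The density of states, however, does not give
the shape of the wavefunctions. Their Edwards-Anderson (EA) order parameter,
and their relation $\nu_\perp=\nu_\parallel$ between the correlation length
exponents, rest on the assumption that the lowest states are extended and
diffusive. To our knowledge this assumption has not been settled.
Localization has been proved for point scatterers of random strength on a
lattice \cite{dmp}. For Poisson scatterers, Furtlehner \cite{furt} gave a
Lifshitz-type argument for localization at $f<1$, and took its failure at
$f>1$ as a sign that the lowest states are there {\it not} localized.

In this Letter we settle the question for all $f>1$ and obtain the transverse
correlations of the model. We prove four results. The first is the full
probability distribution of the local pairing susceptibility,
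Eq.~(\ref{law}), of which Ref.~\cite{th} uses the mean. The second is a closed
bound on the transverse correlation length, Eq.~(\ref{xi}), which gives
$\nu_\perp=0$. The third is the exact band-edge limit of the two-particle
spectral density, Eq.~(\ref{edge}), a Gaussian whose width is the magnetic
length. The fourth, Eq.~(\ref{area}), bounds the fraction of the sample that
{\it any} low-energy state can cover. It allows us to restore the local
quartic interaction and find the mean-field exponents, Eq.~(\ref{gl}).

We start from the Lawrence-Doniach functional in the LLL, in the
dimensionless form of Ref.~\cite{th}:
\begin{equation}
S=\sum_n\int dA\Big\{g_\eta|\psi_n-\psi_{n+1}|^2+
\Big[g_\alpha+g_\lambda\sum_i\delta(z-z_i)\Big]|\psi_n|^2
+\frac14|\psi_n|^4\Big\}.
\label{action}
\end{equation}
Here $n$ labels the layers, $g_\eta,g_\lambda>0$, and
$g_\alpha\propto T-T_{c2}(H)$. The complex coordinate is normalized by
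$|z|^2=r^2/2l^2$, where $l$ is the magnetic length, so that $dA=d^2z/\pi$
counts flux quanta. The defects $z_i$ form a Poisson process of intensity
$f\,dA$. An LLL function is $\psi=F(z)e^{-|z|^2/2}$ with $F$ entire. The
coherent states $|z\rangle$ satisfy $\langle z|\psi\rangle=\psi(z)$ and
$\langle z|z'\rangle=\exp(zz'^*-|z|^2/2-|z'|^2/2)$, and the random potential
is $\hV=\sum_i|z_i\rangle\langle z_i|$ \cite{footdom}. We write
$X(z,z')=\langle z|X|z'\rangle$ and denote the disorder average by a bar.
Magnetic translations act irreducibly on the LLL. Any operator $X$ that
transforms covariantly with the defects therefore obeys
\begin{equation}
\overline X=(\tr X)\,{\bf 1},\qquad \tr X\equiv\overline{X(0,0)},
\label{schur}
\end{equation}
where tr is the trace per flux quantum, which is cyclic \cite{bes}.
Throughout, $\mu\equiv f-1>0$, and $c,C$ denote positive constants.

The solvable model is obtained by replacing the Abrikosov ratio
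$\beta_A=N\int|\psi|^4dA/(\int|\psi|^2dA)^2$ by a constant
$\langle\beta_A\rangle$, where $N$ is the number of flux quanta. Above the
transition the field is then Gaussian, with $g_\alpha$ shifted to
$g_\lambda\ep$. Its correlation function within a layer is the kernel of
$w(\hV+\ep)/g_\lambda$, where \cite{footk}
\begin{equation}
w(v)=\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,\frac1{v+2J(1-\cos k)}
=\frac1{\sqrt{v(v+4J)}},\qquad J=\frac{g_\eta}{g_\lambda},
\label{w}
\end{equation}
and $g_\lambda\ep=g_\alpha+\langle\beta_A\rangle\tr w(\hV+\ep)/2g_\lambda$.
For $f>3/2$, $\ep$ vanishes at a nonzero temperature $T_{sc}$ as
$(T-T_{sc})^{2\nu_\parallel}$, with $\nu_\parallel=1/(2f-3)$ for $f<5/2$ and
$\nu_\parallel=1/2$ for $f>5/2$ \cite{th}. (At $f=5/2$ there is a logarithmic
correction.) Up to a constant factor the EA susceptibility and the transverse
correlation length are
\begin{equation}
\chi_{EA}(z)=\overline{|\langle z|w(\hV+\ep)|0\rangle|^2},\qquad
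\xi_\perp^2=\frac{\int r^2\chi_{EA}\,dA}{\int\chi_{EA}\,dA}.
\label{chi}
\end{equation}

Let $G=(\hV+\ep)^{-1}$ be the pairing susceptibility, and let
$W=\hV(0,0)=\sum_ie^{-|z_i|^2}$. Then $\overline{e^{-tW}}=e^{-f\Ein t}$, with
$\Ein t=\int_0^t(1-e^{-y})\,dy/y$. This is the generalized Dickman
distribution. Its density on $0<W\le1$ is
$p(W)=e^{-\gamma f}W^{f-1}/\Gamma(f)$, where $\gamma$ is Euler's constant
\cite{pw}. The result of Br\'ezin, Gross and Itzykson \cite{bgi} reads
\begin{equation}
g(\ep,f)\equiv\tr G=-\partial_\ep\ln Z,\qquad
Z(\ep)=\int_0^\infty dt\,e^{-\ep t-f\Ein t}=\overline{(\ep+W)^{-1}}.
\label{bgi}
\end{equation}
For $f>1$, $Z(0)$ is finite, and the integrated density of states
$\cN(V)=\pi^{-1}\arg Z(-V-i0)$ behaves at small $V$ as
\begin{equation}
\cN(V)\simeq A_fV^\mu,\qquad A_f=\frac{e^{-\gamma f}}{\Gamma(f)Z(0)}.
\label{dos}
\end{equation}

We first find all moments of $G(0,0)$, by extending Wegner's counting of Euler
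trails \cite{wegner,footsusy}. Put $M_j=\langle0|\hV^j|0\rangle$ and
\[
c_{n,m}=\sum_{j_1+\dots+j_n=m}\overline{M_{j_1}\cdots M_{j_n}},
\qquad j_1,\dots,j_n\ge0 .
\]
Each term is a closed walk that starts at the origin, leaves it $n$ times,
and makes $m$ visits to defects. Label the origin by $0$ and the distinct
defects by $1,\dots,v$. The Poisson average gives a factor $f^v/v!$ and an
integral over their positions. Let $n_{ab}$ be the number of steps from $a$
to $b$. These numbers define a connected directed graph $D$ in which vertex
$a$ has equal in- and out-degree $d_a\ge1$, with $d_0=n$. The Gaussian
integral over positions is $1/\det(d_a\delta_{ab}-n_{ab})_{a,b\ge1}$. By the
matrix-tree theorem this determinant is the number $T(D)$ of spanning trees
directed toward $0$. By the BEST theorem, $D$ has
$T(D)\prod_{a\ge0}(d_a-1)!$ Euler circuits if its edges are distinguishable
\cite{stanley}. A circuit can be started at any of the $n$ departures from
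$0$, and permuting parallel edges does not change the walk. Thus $T(D)$
cancels, and
\begin{equation}
c_{n,m}=n!\sum_v\frac{f^v}{v!}\sum_{D\ \rm connected}
\frac{\prod_{a\ge1}(d_a-1)!}{\prod_{a,b}n_{ab}!}.
\label{graphs}
\end{equation}
Now include the disconnected graphs. Counting the ways to match $m+n$
outgoing to $m+n$ incoming half-edges gives, at fixed degrees,
$\sum_D\prod_{a,b}(n_{ab}!)^{-1}=(m+n)!/\prod_{a\ge0}(d_a!)^2$. Since
$\overline{e^{tW}}=\exp[f\sum_{d\ge1}t^d/(d\,d!)]$, the unrestricted sum is
$\binom{m+n}{n}\overline{W^m}$. The components that do not contain the origin
add up to the same expression with $n=0$. Hence
\begin{equation}
\sum_{j=0}^mc_{n,j}\,\overline{W^{m-j}}=\binom{m+n}{n}\overline{W^m}.
\label{rec}
\end{equation}
All terms are nonnegative, so $c_{n,m}\le\binom{m+n}n\overline{W^m}$, and $W$
has all exponential moments. The average $h_n(t)$ of the $n$-fold convolution
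of $\langle0|e^{-t\hV}|0\rangle$ is therefore given for all $t\ge0$ by the
convergent series $\sum_m(-1)^mc_{n,m}t^{m+n-1}/(m+n-1)!$.
Equation~(\ref{rec}) says that the convolution of $h_n$ with
$\overline{e^{-tW}}$ equals $t^n\overline{e^{-tW}}/n!$. A Laplace transform
gives
\begin{equation}
\overline{G(0,0)^n}=\overline{(\ep+W)^{-n-1}}\,/Z(\ep),
\label{moments}
\end{equation}
which for $n=1$ is Eq.~(\ref{bgi}). Since $G(0,0)\le1/\ep$, its moments
determine its distribution. In terms of
\[
\Sigma_\ep\equiv1/G(0,0)=\min\{\langle\psi|\hV+\ep|\psi\rangle:\psi(0)=1\}
\]
we obtain
\begin{equation}
\Prob(\Sigma_\ep\in d\sigma)=\frac{p(\sigma-\ep)}{\sigma Z(\ep)}\,d\sigma .
\label{law}
\end{equation}
As $\ep\to0$, $\Sigma_\ep$ decreases to
$\Sigma_0=\inf\{\langle\psi|\hV|\psi\rangle:\psi(0)=1\}$, and so
\begin{equation}
\Prob(\Sigma_0\le\sigma)=A_f\sigma^\mu/\mu,\qquad 0\le\sigma\le1.
\label{tail}
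\end{equation}

To pass from local quantities to $\xi_\perp$ we vary the magnetic field at
fixed positions of the defects. For $b\ge1$ define
\begin{equation}
K_b[F]=\ep\int|F|^2e^{-b|z|^2}dA+\sum_i|F(z_i)|^2e^{-b|z_i|^2},
\label{Kb}
\end{equation}
and $G_b=\max_F\{2\,{\rm Re}\,F(0)-K_b[F]\}=\max_F|F(0)|^2/K_b[F]$.
Rescaling $z$ shows that $G_b$ is distributed as $G(0,0)$ with parameters
$(\ep/b,f/b)$. At $b=1$ the maximizer is the entire part $F_u$ of
$u=G|0\rangle$. Using it as a trial function for $b>1$ gives
$G_b-G_1\ge K_1[F_u]-K_b[F_u]$. We average, divide by $b-1$, and let $b\to1$.
By monotone convergence,
\begin{equation}
\overline{\langle zu|\hV+\ep|zu\rangle}\le
-(\ep\partial_\ep+f\partial_f)\,g .
\label{virial}
\end{equation}

Multiplication by $z$ preserves the LLL, and $z|0\rangle$ is a unit vector
orthogonal to $|0\rangle$. For real functions $X$ and $B\ge0$ of $\hV$, write
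$zX|0\rangle=[z,X]|0\rangle+Xz|0\rangle$. The cross terms average to zero by
Eq.~(\ref{schur}), so that
\begin{equation}
\overline{\|B^{1/2}zX|0\rangle\|^2}=\tr BX^2+\tr[z,X]^\dagger B[z,X].
\label{split}
\end{equation}
The operator $[z,\hV]=\sum_i(z-z_i)|z_i\rangle\langle z_i|$ has finite norm
$\sqrt f$ in the scalar product $\tr X^\dagger X'$. In this scalar product,
left and right multiplication by $\hV+\ep$ are commuting self-adjoint
operators. Let $m(dv,dv')$ be their joint spectral measure in the vector
$[z,\hV]$; it is the usual current correlation measure \cite{bes}. We have
$[z,G]=-G[z,\hV]G$. Equation~(\ref{split}) with $X=G$ and $B=\hV+\ep$ then
shows that the left side of Eq.~(\ref{virial}) equals
$g+\int dm/(vv'^2)$. With $X=w(\hV+\ep)$, which is an integral of resolvents,
and $B=1$, it gives
\begin{equation}
\int|z|^2\chi_{EA}\,dA=\tr w^2+
\int\Big[\frac{w(v)-w(v')}{v-v'}\Big]^2dm .
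\label{second}
\end{equation}
By the integral in Eq.~(\ref{w}), the bracket is at most $w(v)/v'$ in modulus.
Also $w(v)^2\le1/4Jv$. Hence $4J$ times Eq.~(\ref{second}) does not exceed the
left side of Eq.~(\ref{virial}). Finally, $4Jw(v)^2=1/v-1/(v+4J)$ implies
\begin{equation}
\int\chi_{EA}\,dA=\tr w^2=\frac{g(\ep,f)-g(\ep+4J,f)}{4J},
\label{total}
\end{equation}
and we arrive at
\begin{equation}
1\le\frac{\xi_\perp^2}{2l^2}\le
\frac{-(\ep\partial_\ep+f\partial_f)\,g(\ep,f)}{g(\ep,f)-g(\ep+4J,f)}.
\label{xi}
\end{equation}

The right side is explicit. For $\ep\le J$ its denominator is at least $cg$.
In the numerator, $-\ep\partial_\ep g=\ep\,\tr G^2\le g$, and
Eq.~(\ref{bgi}) gives
\[
-\partial_fg\le\frac1Z\int_0^\infty dt\;t\,\Ein t\;e^{-\ep t-f\Ein t}.
\]
At large $t$, $\Ein t=\ln t+\gamma+o(1)$. For $f>2$ the last expression is
therefore bounded as $\ep\to0$. For $f\le2$ it is at most $Cg\ln(1/\ep)$,
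because the range $t>\ep^{-2}$ contributes an exponentially small amount.
Thus $\xi_\perp$ {\it stays finite} at the transition for $f>2$, and grows at
most as $|\ln(T-T_{sc})|^{1/2}$ for $3/2<f\le2$. In both cases
\begin{equation}
\nu_\perp=0 .
\label{nu}
\end{equation}
Equation~(\ref{total}) shows in addition that for $f>2$ the integrated EA
susceptibility does not diverge.

We next determine the shape of the states at the band edge. Let $Y=\ep G$.
Its spectrum lies in $[0,1]$, and it selects energies $V$ of order $\ep$. Let
$\rho_\infty$ be the image of the measure $\mu v^{\mu-1}dv$ under
$y=1/(1+v)$. Let $a$ be a continuous function on $[0,1]$ with
$|a(y)|^2\le Cy^{\mu'}$ for some $\mu'>\mu$. By Eq.~(\ref{dos}),
$\tr|a(Y)|^2/\cN(\ep)\to\int|a|^2d\rho_\infty$. We shall prove that
\begin{equation}
\lim_{\ep\to0}\frac{\overline{|\langle z|a(Y)|0\rangle|^2}}{\cN(\ep)}
=\frac12e^{-|z|^2/2}\int|a|^2d\rho_\infty\qquad\mbox{in }L^1(dA).
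\label{edge}
\end{equation}
The starting point is Eq.~(\ref{moments}). Fix an integer $n>\max(\mu,1)$ and
put $I_n=\int y^nd\rho_\infty$. The form of $p(W)$ at small $W$ and an
integration by parts give
\begin{equation}
\frac{\overline{Y(0,0)^n}}{\cN(\ep)}\to
\int_0^\infty\frac{v^\mu\,dv}{(1+v)^{n+1}}=\frac{I_n}n,
\qquad\mbox{while}\qquad\frac{\tr Y^n}{\cN(\ep)}\to I_n .
\label{ratio}
\end{equation}
The ratio $1/n$ is special. Every normalized LLL function satisfies
\begin{equation}
\int|\phi|^{2n}dA\le1/n ,
\label{carlen}
\end{equation}
with equality only for a coherent state \cite{carlen}. To use this we must
first show that two low-lying states rarely occupy the same region.

Fix $z\ne0$ and $\delta>0$. Let $\mathcal E$ be the event that some
$\psi=Fe^{-|\zeta|^2/2}$ has $\psi(0)=1$, $\psi(z)=0$ and
$\langle\psi|\hV+\ep|\psi\rangle\le\ep/\delta$. Equation~(\ref{tail}) gives
$\Prob(\mathcal E)\le C\ep^\mu$. We claim that in fact
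\begin{equation}
\Prob(\mathcal E)=o(\ep^\mu).
\label{rare}
\end{equation}
The reason is that the zero at $z$ can be divided out \cite{footseip}, which
produces a state of much lower energy. Choose $R>2|z|$ and
$d<\min(1,|z|)$. Let $\mathcal B$ be the event that, among the points $0$,
$z$ and the defects in $|\zeta|\le R+1$, some two are closer than $d$. Then
$\Prob(\mathcal B)\le C_Rd^2$. Adding defects can only create $\mathcal B$ and
can only destroy $\mathcal E$. By the Harris inequality for Poisson processes
\cite{lp} such events are negatively correlated, so
$\Prob(\mathcal E\cap\mathcal B)\le CC_Rd^2\ep^\mu$.

Suppose now that $\mathcal E$ occurs and $\mathcal B$ does not. At every
defect with $|z_i|\le R$ we have $|F(z_i)|^2\le e^{R^2}\ep/\delta$. The
functions with $F(0)=1$ and $\|\psi\|^2\le1/\delta$ form a compact family
under locally uniform convergence, and none vanishes identically. By
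Hurwitz's theorem, for any $\theta>0$ and all sufficiently small $\ep$,
uniformly over the family, each of these defects has a zero $z_i'$ of $F$
within distance $\theta$. For $\theta<d/2$ the $z_i'$ differ from each other
and from $z$. Hence
\[
F_1(\zeta)=\frac{F(\zeta)}{1-\zeta/z}\prod_{|z_i|\le R}
\frac{1-\zeta/z_i}{1-\zeta/z_i'}
\]
defines an LLL function with $F_1(0)=1$ that vanishes at all defects in
$|\zeta|\le R$. The product has at most $CR^2/d^2$ factors. At any other
defect each factor is at most $(d+\theta)/(d-\theta)$ in modulus, so for small
$\theta$ the product is at most $2$. At such a defect we also have
$|1-\zeta/z|\ge R/2|z|$. It follows that
$\Sigma_0\le16|z|^2\ep/\delta R^2$. Using Eq.~(\ref{tail}) again,
\[
\limsup_{\ep\to0}\ep^{-\mu}\Prob(\mathcal E)\le C(C_Rd^2+R^{-2\mu}).
\]
Letting $d\to0$ and then $R\to\infty$ proves Eq.~(\ref{rare}).

Consider the minor $\Delta=Y(0,0)Y(z,z)-|Y(z,0)|^2$. The function
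$\psi=Y|0\rangle-Y|z\rangle\,Y(z,0)/Y(z,z)$ vanishes at $z$. It also
satisfies $\psi(0)=\Delta/Y(z,z)\ge\Delta$ and
$\langle\psi|\hV+\ep|\psi\rangle=\ep\psi(0)$. Thus $\Delta>\delta$ implies
$\mathcal E$, and
\begin{equation}
\Prob(\Delta>\delta)/\cN(\ep)\to0 .
\label{minor}
\end{equation}

We can now take the limit $\ep\to0$. The spectral measure $M(dy)$ of $Y$
belongs to the set of positive operator-valued measures on $[0,1]$ with total
mass ${\bf 1}$. This set is compact and metrizable if convergence means that
of all matrix elements of $\int a\,dM$ for continuous $a$. For any $M$ in it
we write $Y=\int y\,dM$, and we remove the single point at which $Y=0$. Let
$Q_\ep$ be the probability distribution of $M$ divided by $\cN(\ep)$. By
Eq.~(\ref{tail}),
\begin{equation}
Q_\ep\{Y(z,z)>\delta\}\le C\delta^{-\mu}.
\label{tight}
\end{equation}
These open sets cover the space, so $Q_\ep$ is bounded on compact sets. Every
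sequence $\ep\to0$ therefore has a subsequence along which $Q_\ep$ converges,
on continuous functions of compact support, to a translation invariant measure
$Q$. We denote integrals by $Q[\cdot]$. If $\Phi\ge0$ is continuous, or is the
indicator of an open set, then
\begin{equation}
Q[\Phi]\le\liminf Q_\ep[\Phi].
\label{fatou}
\end{equation}
For $\Phi=Y(0,0)^n$ equality holds. Indeed, the set $Y(0,0)\ge\delta$ is
compact, and by Eq.~(\ref{tight}) its complement contributes
$O(\delta^{n-\mu})$ uniformly in $\ep$.

By Eqs.~(\ref{minor}) and (\ref{fatou}), for $Q$-almost every $M$ the minor
vanishes for all pairs of points with rational coordinates. The positive
operator $Y$ then has rank one. Let the unit vector $\phi$ span its range.
For a vector orthogonal to $\phi$ the measure $M$ is concentrated at $y=0$.
On $(0,1]$ we thus have $M(dy)=\omega(dy)|\phi\rangle\langle\phi|$, where
$\omega$ has mass at most one. Next, let $\Phi\ge0$ be any function of $M$,
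and $\Phi_\zeta$ its translate by $\zeta$. Inserting
$1=\int|\phi(\zeta)|^2dA$ and moving the origin to $\zeta$ gives the mass
transport identity
\begin{equation}
Q[\Phi]=Q\Big[|\phi(0)|^2\int\Phi_\zeta\,dA(\zeta)\Big].
\label{transport}
\end{equation}
Combining Eqs.~(\ref{ratio}), (\ref{transport}), (\ref{carlen}), Jensen's
inequality and Eq.~(\ref{fatou}), in this order, we find
\begin{align}
\frac{I_n}n=Q[Y(0,0)^n]
&=Q\Big[|\phi(0)|^2\Big(\int y\,d\omega\Big)^n\int|\phi|^{2n}dA\Big]
\nonumber\\
&\le\frac1nQ\Big[|\phi(0)|^2\int y^nd\omega\Big]\le\frac{I_n}n .
\label{chain}
\end{align}
All the inequalities must be equalities. Almost everywhere, therefore, $\phi$
is a {\it coherent state}, and $\omega$ is a unit mass at a single point
$y_0$. By Eqs.~(\ref{dos}) and (\ref{fatou}), the distribution of $y_0$ under
$|\phi(0)|^2Q$ is bounded above by $\rho_\infty$. By Eq.~(\ref{chain}) the two
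measures have the same $n$th moment, so they are equal. Using
Eq.~(\ref{transport}) once more,
\[
Q\big[|a(y_0)\phi(z)\phi(0)|^2\big]
=\int e^{-|\zeta|^2-|\zeta+z|^2}dA(\zeta)\int|a|^2d\rho_\infty ,
\]
which is the right side of Eq.~(\ref{edge}), whatever the subsequence. By
Eq.~(\ref{fatou}) it bounds the lower limit of the left side from below at
every $z$. The integrals of the two sides over $z$ agree in the limit. For
nonnegative functions these two facts imply convergence in $L^1$ (Scheff\'e's
lemma), and Eq.~(\ref{edge}) is proved.

By polarization, Eq.~(\ref{edge}) fixes the two-particle spectral density, for
which Refs.~\cite{th,herbut} assumed a diffusive form. When it is tested
against products of continuous functions of $V_1/\ep$ and $V_2/\ep$ with
compact support, it is asymptotic to
\begin{equation}
\tfrac12\,e^{-r^2/4l^2}\,\cN'(V_1)\,\delta(V_1-V_2).
\end{equation}
The profile depends neither on the energy nor on $f$ \cite{footil}. In
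particular, nothing happens to it at $f=2$, where the density of states at the
edge changes from infinite to zero. For $f<2$ we may take $a(y)=\sqrt y$. The
difference $w(v)-(4Jv)^{-1/2}$ is bounded while $\tr w^2$ diverges, so
\begin{equation}
\chi_{EA}\simeq\frac{e^{-\gamma f}\,\Gamma(2-f)}{8JZ(0)}\;
\ep^{f-2}\,e^{-r^2/4l^2},
\label{gauss}
\end{equation}
with vanishing relative error in $L^1$. For $3/2<f<2$ the EA susceptibility
thus diverges as $(T-T_{sc})^{-(2-f)/(f-3/2)}$. The divergence is entirely in
its amplitude.

Equation~(\ref{edge}) describes the bulk of the spectral weight at the edge.
It leaves room for a rare extended state, which would be enough to carry a
condensate. We now exclude this possibility. Let $\Sigma^{(b)}(\zeta)$ be the
limit of $1/G_b$ as $\ep\to0$, computed with the origin moved to $\zeta$. It
is distributed according to Eq.~(\ref{tail}) with $f$ replaced by $f/b$. By
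its definition, every LLL function obeys
\[
\Sigma^{(b)}(\zeta)\,|\psi(\zeta)|^2\le
\sum_i|\psi(z_i)|^2e^{-(b-1)|z_i-\zeta|^2}.
\]
Integrating over $\zeta$ gives
\begin{equation}
\langle\psi|\hV|\psi\rangle\ge\int U|\psi|^2dA,\qquad
U=(b-1)\Sigma^{(b)}.
\label{hardy}
\end{equation}
For small $V$ put $L=\ln(1/V)$ and choose $b=1+1/L$. Then
$f/b-1\ge\mu-f/L$ and $V^{-f/L}=e^f$. Since $A_f$ is continuous in $f$,
Eq.~(\ref{tail}) yields $\Prob(U\le4V)\le C(VL)^\mu$.

Consider a disk-shaped sample with $N$ flux quanta, that is, restrict $F$ to
polynomials of degree less than $N$. Let $\psi$ be a normalized state of the
sample with $\langle\psi|\hV|\psi\rangle\le V$. The mean of $|z|^2$ in this
state is at most $N$, so at most a quarter of its weight lies in $|z|^2>4N$.
By Eq.~(\ref{hardy}), at most a quarter lies where $U>4V$. At least half
therefore lies in the set $\Omega=\{|z|^2\le4N,\ U\le4V\}$, which does not
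depend on $\psi$. The Schwarz inequality gives $1/\beta_A\le4|\Omega|/N$. Let
$\Pi_N(V)$ be the largest value of $1/\beta_A$ among all such states, and zero
if there are none. It measures the largest fraction of the sample that a state
of energy at most $V$ can cover. We have shown that, for all $N$ and small
$V$,
\begin{equation}
\overline{\Pi_N(V)}\le C\,[V\ln(1/V)]^{f-1}.
\label{area}
\end{equation}
The ground state energy of the sample tends to zero almost surely as
$N\to\infty$, because $\inf_z\hV(z,z)=0$ by ergodicity. By Eq.~(\ref{area}),
{\it the Abrikosov ratio of the ground state diverges in probability for every
$f>1$}. Thus there is no range of $f$ in which the model condenses into an
extended state, and the replacement of $\beta_A$ by a constant fails below
$T_{sc}$.

The same estimate lets us do without that replacement in mean-field theory.
Set $g_\alpha=-sg_\lambda$, so that $s\propto T_{c2}(H)-T$, and minimize
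Eq.~(\ref{action}) with its local quartic term. A minimizer is the same in all
layers. Write the minimum per layer as $-Ng_\lambda^2E(s)$. Minimizing first
over the amplitude of $\psi$ gives
\[
E(s)=\sup_{\|\psi\|=1}\frac{(s-\langle\psi|\hV|\psi\rangle)_+^2}{\beta_A}
\le s^2\,\Pi_N(s),
\]
where $(\cdot)_+$ is the positive part. For a lower bound, let $P$ project
onto the eigenstates of the sample with energy at most $s/2$, and let $N_P$ be
their number. Take a Gaussian random trial field with covariance
$g_\lambda sP/2$. Since $P(z,z)\le1$, we have $\int P(z,z)^2dA\le N_P$. The
mean action per layer is then at most $g_\lambda^2s^2N_P(-1/4+1/8)$, and so
$E(s)\ge s^2N_P/8N$.

It remains to compare $N_P$ with the bulk density of states. Let $P_N$ project
onto the sample. Then
\[
\overline{\|(1-P_N)\hV P_N\|_{HS}^2}
=f\int P_N(z,z)[1-P_N(z,z)]\,dA=O(\sqrt N).
\]
A Lipschitz function $h$ of a self-adjoint operator is also Lipschitz in the
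Hilbert-Schmidt norm. Deleting the two off-diagonal blocks of $\hV$ therefore
changes the average of ${\rm Tr}\,P_Nh(\hV)$, which is $N\tr h(\hV)$, by
$O(N^{3/4})$. Taking $h$ to fall from $1$ at $s/4$ to $0$ at $s/2$, we get
$\liminf\overline{N_P}/N\ge\cN(s/4)$.

The mean-field EA order parameter is $q_{EA}=\int|\psi|^2dA/N$ at the minimum.
Using the minimizer at $s$ as a trial state at $0$ and at $2s$ gives
$E(s)\le sq_{EA}/g_\lambda\le E(2s)$. For small $s$, all limit points as
$N\to\infty$ consequently satisfy
\begin{equation}
cs^{f+1}\le\overline{E(s)}\le Cs^{f+1}|\ln s|^{f-1},\qquad
cs^f\le\overline{q_{EA}}\le Cs^f|\ln s|^{f-1}.
\label{gl}
\end{equation}
With the usual definitions $E\sim s^{2-\alpha}$ and $q_{EA}\sim s^{2\beta}$,
the exponents are exactly
\begin{equation}
\alpha=1-f,\qquad\beta=f/2 .
\end{equation}
A constant $\beta_A$ would give $\beta=1/2$ for all $f$. Field-dependent
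exponents, the central idea of Ref.~\cite{th}, therefore survive with the
local interaction. They take new values, appear already in mean-field theory,
and continue to vary beyond $f=5/2$.

We should be clear about the scope of these results. The transition line,
$\nu_\parallel$ and the specific heat found in Ref.~\cite{th} depend only on
the density of states, and are unchanged as properties of the solvable model.
That model cannot, however, account for a measured $\nu_\perp\approx1$
\cite{jiang}. We have not proved that the spectrum near the edge is pure
point. We also do not know whether the logarithms in Eqs.~(\ref{area}) and
(\ref{gl}), and in the bound on $\xi_\perp$ for $f\le2$, are really present.
Equation~(\ref{gl}) neglects thermal fluctuations. We make no claim about the
Bose glass transition \cite{nv} of the theory in which both the fluctuations
and the local quartic term are kept.

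To summarize, we have extended the solution of the high-field model with
columnar disorder from its thermodynamics to its spatial correlations. The
local susceptibility has an exactly known distribution, and the spectral
weight at the band edge consists of isolated filaments with the profile of a
coherent state. The transverse exponent vanishes, and the condensate of the
model is never extended. With the local quartic term, the mean-field EA order
parameter grows as $(T_{c2}-T)^f$, up to a possible logarithmic factor.

\begin{thebibliography}{99}
\bibitem{footdom} Operators are first defined on the LLL functions that decay
faster than any power. Almost surely this space is invariant under $z$, its
adjoint and $\hV$. By Eq.~(\ref{schur}) and the purely combinatorial
Eq.~(\ref{rec}), each fixed vector in it is almost surely analytic for $\hV$.
Hence $\hV$ is essentially self-adjoint there, by Nelson's theorem. The
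identity $[z,G]=-G[z,\hV]G$ follows by testing against the image of this space
under $\hV+\ep$, which is dense.
\end{thebibliography}

\end{document}
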